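\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Dt}{\partial_t}
\newcommand{\eb}{\varepsilon}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\Large Convergence to equilibrium and the exact dimension of the attractor for the planar Allen--Cahn problem with an obstacle potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
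The Allen--Cahn equation with the double obstacle potential is studied in a smooth bounded convex planar domain with Dirichlet conditions, and on a flat two-dimensional torus. We prove that every solution converges to a single equilibrium. Nothing is assumed about the equilibria or their free boundaries. The result follows from a logarithmic {\L}ojasiewicz--Simon inequality, which we establish at every equilibrium. In the Dirichlet case we deduce that the global attractor is countably rectifiable and that its Hausdorff dimension equals the number of eigenvalues of $-\Delta$ not exceeding the reaction coefficient.
\end{abstract}

\section{Introduction}

We study the stabilization, as $t\to\infty$, of the solutions of
\begin{equation}\label{eq}
\Dt u-\Delta u+\partial I(u)-\lambda u\ni0,\qquad u\big|_{t=0}=u_0 .
\end{equation}
Here $u$ is scalar, $\lambda>0$, and $\partial I$ is the subdifferential of the indicator function of $[-1,1]$. Thus $h\in\partial I(u)$ means that $|u|\le1$ and $hu=|h|$. We work in one of two settings:
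\begin{itemize}
\item[(D)] $\Omega\subset\R^2$ is a bounded convex domain with $C^\infty$ boundary, and $u|_{\partial\Omega}=0$;
\item[(T)] $\Omega$ is a flat two-dimensional torus.
\end{itemize}
Equation \eqref{eq} is the Allen--Cahn equation with double obstacle, a basic phase-field model in which the pure phases $u=\pm1$ are actually attained (see \cite{BE,CE}). It is the $L^2$-gradient flow of the nonconvex energy
\begin{equation}\label{energy}
\E(u)=\int_\Omega\Big(\frac12|\nabla u|^2-\frac\lambda2u^2+I(u)\Big)dx .
\end{equation}

Segatti and Zelik \cite{SZ} proved that \eqref{eq}, as well as its vector-valued versions with a smooth or simplicial constraint, has a finite-dimensional global attractor and an exponential attractor. They also pointed out two things which the available theory does not give. First, the equilibria need not be isolated, so the decay of $\E$ does not force a trajectory to have a limit. Second, the semigroup is not differentiable, so the theory of regular attractors of Babin and Vishik \cite{BV}, which describes the attractor by unstable manifolds and computes its dimension, cannot be invoked.

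For regular nonlinearities in several space dimensions, convergence depends on analyticity. Bounded solutions converge if the nonlinearity is analytic, by the theorem of Simon \cite{Si} (see also \cite{Je}), and may fail to converge if it is only $C^\infty$ \cite{PR,PS}. Logarithmic potentials are treated by showing that the solution eventually stays away from $\pm1$ \cite{AW,GPS}. This is impossible for \eqref{eq}. In finite dimensions, constraints are covered by the nonsmooth {\L}ojasiewicz inequality of \cite{BDL}, but it is not known that a finite-dimensional reduction of \eqref{energy} is subanalytic, or definable in any o-minimal structure.

The closest earlier work is that of Colombo, Spolaor and Velichkov \cite{CSV}. They proved constrained {\L}ojasiewicz inequalities for convex obstacle energies, and for nonconvex ones near those critical points which also solve the unconstrained linear equation. Equilibria with pure phases of positive measure are not of this kind. We know of no earlier convergence theorem for arbitrary solutions of \eqref{eq} in dimension greater than one.

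Our main aim is to prove such a theorem. We show that, in both settings and for every $\lambda>0$, the inequality
\begin{equation}\label{0.ls}
|\E(u)-\E(u_*)|\,\big|\log|\E(u)-\E(u_*)|\big|^{1+\theta}\le\|\xi\|_{L^2},\qquad \xi\in\partial\E(u),
\end{equation}
holds near \emph{every} equilibrium $u_*$, with some $\theta=\theta(u_*)>0$ (Theorem \ref{Th.main}). Consequently, \emph{every solution of \eqref{eq} converges to a single equilibrium} (Corollary \ref{Cor.main}). In case (D) we then obtain, for the global attractor $\A$,
\begin{equation}\label{0.dim}
\dim_H\A=\#\{j:\ \lambda_j\le\lambda\},
\end{equation}
where $\lambda_j$ are the Dirichlet eigenvalues of $-\Delta$, counted with multiplicity (Theorem \ref{Th.dim}).

The difficulty lies in the singular points of the free boundary. In the planar obstacle problem these include cusps, double points and whole arcs \cite{Sa}, and an arbitrarily small perturbation may change the topology of the contact set near them. The proof has two main parts. We first show that, apart from explicit one-dimensional equilibria on the torus, the only singular points are isolated nondegenerate ones. These do occur, and under perturbation they open into small contact regions whose energy contains a logarithm. We then show that this logarithm cannot be balanced by the analytic part of the energy.

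The plan is the following. In Section \ref{s1} we recall the well-posedness of \eqref{eq} and determine the structure of the contact set of an equilibrium, by combining a strict form of Modica's gradient estimate with the Alt--Caffarelli--Friedman formula. In Section \ref{s2} we state \eqref{0.ls} as Assumption $\mathscr G$ and deduce convergence from it. Section \ref{s3}, the core of the paper, verifies Assumption $\mathscr G$ and ends with some extensions, including one to the Cahn--Hilliard equation. Formula \eqref{0.dim} is proved in Section \ref{s4}.

\section{Well-posedness and regularity of equilibria}\label{s1}

\noindent\textbf{Notation.} Rescaling $x$ and $t$, we assume from now on that $\lambda=1$, and we set $L=-\Delta-1$. The norm and scalar product of $L^2=L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. We put $V=H^1_0$ in case (D) and $V=H^1$ in case (T), and $\E=+\infty$ outside $V$. An exponent $\alpha\in(0,1)$ is fixed throughout.

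The functional $\E+\frac12\|\cdot\|^2$ is convex and lower semicontinuous on $L^2$. The subdifferential $\partial\E(u)$ is nonempty only if $u\in H^2\cap V$, and then it consists of the functions $Lu+h$ with $h\in L^2$ and $h\in\partial I(u)$ a.e. We call $h$ the Lagrange multiplier. The phase space is $\Phi=\{u\in L^\infty:|u|\le1\}$. The next theorem collects known facts, see \cite{Br,SZ}. The pointwise bound in it follows from Kato's inequality.

\begin{theorem}\label{Th.wp}
For every $u_0\in\Phi$, problem \eqref{eq} has a unique solution $u(t)=S(t)u_0$. The function $\E(u(t))$ is locally absolutely continuous for $t>0$, and for a.e. $t$
\begin{equation}\label{1.en}
-\Dt u\in\partial\E(u),\qquad \frac d{dt}\E(u)=-\|\Dt u\|^2 .
\end{equation}
The difference $w$ of two solutions satisfies
\begin{equation}\label{1.lip}
|w(t)|\le e^te^{t\Delta}|w(0)|,\qquad \int_0^1\|\nabla w\|^2dt\le C\|w(0)\|^2 .
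\end{equation}
The set $S(1)\Phi$ is bounded in $C^{1,\alpha}(\overline\Omega)$. The semigroup has a compact global attractor $\A$, which is the union of all complete trajectories. The forward limit set of any trajectory, and the backward limit set of any complete trajectory, are nonempty and consist of equilibria.
\end{theorem}

An equilibrium $u$ belongs to $W^{2,s}$ for all finite $s$ and solves
\begin{equation}\label{1.st}
\Delta u+u\,\mathbf 1_{\{|u|<1\}}=0 .
\end{equation}
Its gradient vanishes on the \emph{contact set} $\{|u|=1\}$, which is a compact subset of $\Omega$.

\begin{defin}\label{Def.flat}
In case (T), an equilibrium $u$ is \emph{flat} if either $u\equiv\pm1$, or the following holds in suitable orthonormal coordinates: the lines $x_2=\mathrm{const}$ are closed in the torus, $u$ depends only on $x_2$, and $\{|u|<1\}$ consists of finitely many layers $a_i<x_2<a_i+\pi$, on which $u=\pm\cos(x_2-a_i)$. In case (D) no equilibrium is called flat.
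\end{defin}

\begin{theorem}\label{Th.fb}
Let $u$ be an equilibrium which is not flat. Then its contact set is a disjoint union
$$
\Lambda\cup\{x^1,\dots,x^J\},\qquad J\ge0,
$$
where $\Lambda$ is empty or is the closure of an open set with $C^\infty$ boundary. Near each $x^j$ the function $u$ is analytic, and $D^2u(x^j)$ is definite.
\end{theorem}

We need a sharpening of the gradient estimate of Modica \cite{Mo}. The first step of its proof is the classical $P$-function argument, see \cite{Sp}. Estimates of this type are known to imply the convexity of free boundaries in related problems, see \cite{Wa}.

\begin{lemma}\label{Lem.mod}
Let $u$ be an equilibrium which is not flat, and set $s=\sqrt{1-u^2}$. There is $c>0$ such that
\begin{equation}\label{1.mod}
Z:=1-u^2-|\nabla u|^2\ge c\,s^3\qquad\text{on }\{s\le1/10\}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: $Z\ge0$.} The function $Z$ is continuous on $\overline\Omega$ and vanishes on the contact set. In $D=\{|u|<1\}$ we have $\frac12\Delta Z=u^2-|D^2u|^2$ and $D^2u\,\nabla u=-u\nabla u-\frac12\nabla Z$. Hence
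$$
\Delta Z+2u|\nabla u|^{-2}\,\nabla u\cdot\nabla Z\le0\qquad\text{in }D\cap\{\nabla u\ne0\},
$$
and this set contains $\{Z<0\}$. Suppose that $\min Z<0$. If the minimum is attained in $\Omega$, the strong maximum principle shows that $Z$ is constant. This is impossible, since $Z\ge0$ at a critical point of $u$. Otherwise we are in case (D), and Hopf's lemma gives a boundary point at which the outer normal derivative $\partial_\nn Z$ is negative. But $\Delta u=u=0$ on $\partial\Omega$, so there $\partial_\nn Z=-2u_\nn u_{\nn\nn}=2\varkappa u_\nn^2\ge0$, where $\varkappa\ge0$ is the curvature.

\emph{Step 2: an equation for $Q=Z/s^3$.} In $D$ put
$$
r=\arccos u,\qquad q=1-|\nabla r|^2\in[0,1],\qquad b=\nabla\log s=\cot r\,\nabla r .
$$
Then $s=\sin r$ and $Q=q/s$. Equation \eqref{1.st} reads $\Delta r=q\cot r$, so
$$
\dv b=q\cot^2r-(1-q)s^{-2},\qquad |b|^2=(1-q)\cot^2r .
$$
Bochner's identity gives $\Delta q+2b\cdot\nabla q-2q(1-q)s^{-2}=-2|D^2r|^2$. Substituting $q=sQ$ and writing $\mathcal D=\Delta+4b\cdot\nabla$, we find
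\begin{equation}\label{1.Q}
\mathcal DQ=\big(3(1-q)-q\cot^2r\big)Q-\frac2s|D^2r|^2\le3Q .
\end{equation}
Thus, on each component of $D$, either $Q>0$, or $Q\equiv0$. In the second case $D^2r=0$ and $|\nabla r|=1$.

\emph{Step 3: $Q>0$ in $D$.} Suppose that $Q\equiv0$ on a component $D'$. In case (D), $u$ is constant along the straight level line of $r$ through any point of $D'$, until this line reaches $\partial\Omega$. Hence $u\equiv0$ in $D'$, contrary to $|\nabla r|=1$.

In case (T), a lift of $D'$ is, in suitable coordinates, the whole strip $0<x_2<\pi$, and $u=\cos x_2$ there. As $u$ is not constant, the line $x_2=0$ is not dense in the torus. So it is closed, say of length $\ell$. Since $(\Delta u+u)\nabla u=0$ a.e., the nonnegative function $Z+2(\partial_1u)^2$ satisfies
$$
\partial_2\big(Z+2(\partial_1u)^2\big)=2\,\partial_1(\partial_1u\,\partial_2u).
$$
Its integral over $0<x_1<\ell$ is therefore independent of $x_2$, and it vanishes for $0<x_2<\pi$. So $\partial_1u\equiv0$ and $Z\equiv0$, which means that $u$ is flat.

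\emph{Step 4: a barrier.} On $\{0<s<1/10\}$ we have
$$
\mathcal D\log s=q\cot^2r+(1-q)(3\cot^2r-1)\ge\cot^2r,\qquad \mathcal Ds\ge s\cot^2r\ge9 .
$$
Choose $c>0$ such that $Q\ge2c$ on the compact set $\{s=1/10\}$, and let $Q_\eb=c(1+s)+\eb\log s$ with $\eb>0$. Then $\mathcal DQ_\eb>3Q_\eb$. By \eqref{1.Q}, $Q-Q_\eb$ has no negative minimum in $\{0<s<1/10\}$. It is positive on $\{s=1/10\}$ and tends to $+\infty$ as $s\to0$. Hence $Q\ge Q_\eb$, and we let $\eb\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.fb}]
Let the origin be a boundary point of the contact set, say with $u(0)=1$. Near it, $v=1-u\ge0$ solves the obstacle problem $\Delta v=(1-v)\mathbf 1_{\{v>0\}}$, whose coefficient $1-v$ is positive and of class $C^{1,\alpha}$. By the classical theory (\cite{Ca77,Ca98,KN}; see also \cite{FGS} for variable coefficients), $v\in C^{1,1}$ and one of the following holds:
\begin{itemize}
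\item[(a)] near the origin, $\{v=0\}$ is one closed side of a $C^\infty$ curve;
\item[(b)] $\rho^{-2}v(\rho x)\to\frac12\mathsf Mx\cdot x$ in $C^1_{loc}$ as $\rho\to0$, where $\mathsf M\ge0$ and $\operatorname{tr}\mathsf M=1$.
\end{itemize}
We claim that $\mathsf M$ is invertible in case (b). If it is not, we may assume that the limit is $x_1^2/2$. For $X=(x,x_3)\in\R^3$ near $0$, set
$$
W(X)=\partial_1v(x)\cosh x_3 .
$$
This function is Lipschitz, vanishes at $0$, and is harmonic on $\{W\ne0\}$. Therefore its positive and negative parts $W^\pm$ are subharmonic, and $\Delta W^2=2|\nabla W|^2$ in distributions. The monotonicity formula of \cite{ACF} states that $\rho^{-4}I_+(\rho)I_-(\rho)$ is nondecreasing, where
$$
I_\pm(\rho)=\int_{|X|<\rho}\frac{|\nabla W^\pm|^2}{|X|}\,dX .
$$
Since $\rho^{-1}W(\rho X)\to x_1$, lower semicontinuity gives $\liminf_{\rho\to0}\rho^{-2}I_\pm(\rho)\ge\pi$. Thus $I_++I_-\ge2\sqrt{I_+I_-}\ge2\pi\rho^2$ for all small $\rho$.

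Let $H(\rho)$ be the mean of $W^2$ over the sphere $|X|=\rho$. Then $2\pi\rho^2H'=\int_{|X|<\rho}|\nabla W|^2$, and an integration by parts gives $I_++I_-=2\pi(\rho H)'$. Hence
\begin{equation}\label{1.low}
H(\rho)\ge\rho^2/3 .
\end{equation}
On the other hand, \eqref{1.mod} gives $|\nabla v|^2\le2v-cv^{3/2}$. Regard $v$ as a function of $X$. Since $\Delta v\le1$ and $v(0)=0$, the mean of $2v$ over the sphere is at most $\rho^2/3$. By (b), the mean of $v^{3/2}$ is at least $c'\rho^3$. Therefore
$$
H(\rho)\le\cosh^2\!\rho\,\big(\rho^2/3-cc'\rho^3\big),
$$
which contradicts \eqref{1.low} for small $\rho$. This proves the claim.

It follows that a point of type (b) is isolated in the contact set. Near it $\Delta u+u=0$ a.e., so $u$ is analytic and $D^2u(0)=-\mathsf M$. Points of type (b) cannot accumulate at a point of either type, so there are finitely many of them. All the other boundary points are of type (a).
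\end{proof}

Isolated contact points cannot be excluded. In case (D) with $\lambda_1=1$, the first eigenfunction with maximum $1$ is an equilibrium which has one.

\section{Convergence to equilibria}\label{s2}

In this section we derive convergence from the following property, which will be proved in Section \ref{s3}. For $\theta>0$ we write $\varpi_\theta(s)=|s|\,\big|\log|s|\big|^{1+\theta}$ and $\varpi_\theta(0)=0$. This function is increasing for small $s>0$.

\medskip\noindent
\textbf{Assumption $\mathscr G$:} \emph{For every equilibrium $u_*$ there are $\theta,\delta>0$ such that
\begin{equation}\label{2.G}
\varpi_\theta\big(\E(u)-\E(u_*)\big)\le\|\xi\|
\end{equation}
whenever $\xi\in\partial\E(u)$, $\|u-u_*\|<\delta$ and $|\E(u)-\E(u_*)|<\delta$.}

\medskip
This is weaker than the usual {\L}ojasiewicz inequality. However, $1/\varpi_\theta$ is integrable at $0$, and that is all the argument of {\L}ojasiewicz needs (cf.\ \cite{Ku}).

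\begin{theorem}\label{Th.conv}
Let Assumption $\mathscr G$ hold. Then every solution $u(t)$ converges in $C^1(\overline\Omega)$ to an equilibrium $u_+$ as $t\to\infty$. Moreover, for some $C,\theta>0$ depending on the solution,
\begin{equation}\label{2.rate}
\|u(t)-u_+\|\le\int_t^\infty\|\Dt u\|\,d\tau\le C(\log t)^{-\theta},\qquad t\ge2 .
\end{equation}
Every complete trajectory also converges to an equilibrium as $t\to-\infty$.
\end{theorem}

\begin{proof}
Let $u_+$ be a point of the forward limit set, and take $\theta$ and $\delta<1/3$ from Assumption $\mathscr G$ at $u_+$. The function $e(t)=\E(u(t))-\E(u_+)$ decreases to $0$. If it vanishes at a finite time, $u$ is constant afterwards. Otherwise, put $\varphi(s)=\theta^{-1}|\log s|^{-\theta}$, so that $\varphi'=1/\varpi_\theta$. As long as $e<\delta$ and $\|u-u_+\|<\delta$, \eqref{1.en} and \eqref{2.G} give
\begin{equation}\label{2.len}
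-\frac d{dt}\varphi(e)=\frac{\|\Dt u\|^2}{\varpi_\theta(e)}\ge\|\Dt u\| .
\end{equation}
Choose $t_0$ with $e(t_0)<\delta$ and $\|u(t_0)-u_+\|+\varphi(e(t_0))<\delta$. By \eqref{2.len}, the solution never leaves the $\delta$-ball around $u_+$ after $t_0$, and $\int_t^\infty\|\Dt u\|\le\varphi(e(t))$. So $u(t)\to u_+$ in $L^2$, and in $C^1$ by compactness. Finally, $e'\le-\varpi_\theta(e)^2\le-e^2$ gives $e(t)\le C/t$, and \eqref{2.rate} follows.

For $t\to-\infty$, take a point $u_-$ of the backward limit set and apply the same argument to $u(-t)$ and $e(t)=\E(u_-)-\E(u(-t))$.
\end{proof}

\section{Estimates on the Lagrange multipliers and verification of Assumption $\mathscr G$}\label{s3}

\begin{theorem}\label{Th.main}
Assumption $\mathscr G$ holds in both cases {\rm(D)} and {\rm(T)}.
\end{theorem}

We fix an equilibrium $u_*$. All constants in this section may depend on it.

\subsection{Reduction to finite dimension}

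Let $\mathsf H$ be the span of the eigenfunctions of $-\Delta$ with eigenvalue at most $1$, and let $P$ be the orthogonal projector onto $\mathsf H$. The operator $A=L+2P$ is coercive on $V$. For $p\in\mathsf H$ define
\begin{equation}\label{3.Psi}
\Psi(p)=\min_u\big\{\E(u)+\|Pu-p\|^2\big\}.
\end{equation}
The functional in braces is strongly convex. Hence the minimizer $u_p$ is unique and Lipschitz in $p$, and $\Psi$ is $C^1$ with $\nabla\Psi(p)=f_p:=2(p-Pu_p)$. Moreover $f_p\in\partial\E(u_p)$, that is,
\begin{equation}\label{3.up}
Lu_p+h_p=f_p,\qquad h_p=(u_p+f_p)\mathbf 1_{\{|u_p|=1\}}\in\partial I(u_p).
\end{equation}
For $p_*=Pu_*$ we have $u_{p_*}=u_*$, $f_{p_*}=0$ and $\Psi(p_*)=\E(u_*)$. Thus $|h_p|\le2$ for $p$ near $p_*$, and $u_p\to u_*$ in $C^1(\overline\Omega)$ as $p\to p_*$.

\begin{lemma}\label{Lem.red}
Inequality \eqref{2.G} holds near $u_*$ provided that, for some $c,\theta>0$ and all $p$ near $p_*$,
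\begin{equation}\label{3.goal}
\|f_p\|\ge c\,\varpi_\theta\big(\Psi(p)-\Psi(p_*)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi\in\partial\E(u)$ and $p=Pu$. At $u$, the functional in \eqref{3.Psi} has value $\E(u)$ and subgradient $\xi$. Strong convexity gives $\|u-u_p\|\le C\|\xi\|$, and hence
$$
\|f_p\|\le C\|\xi\|,\qquad 0\le\E(u)-\Psi(p)\le(\xi,u-u_p)\le C\|\xi\|^2 .
$$
So either $|\E(u)-\E(u_*)|\le2C\|\xi\|^2$, or $|\E(u)-\E(u_*)|\le2|\Psi(p)-\Psi(p_*)|$. In both cases \eqref{2.G} holds up to a constant factor, which is removed by decreasing $\theta$ and $\delta$.
\end{proof}

In the next three subsections we prove \eqref{3.goal} when $u_*$ is not flat.

\subsection{The regular part of the free boundary}

Let $\Lambda$ and $x^j$ be as in Theorem \ref{Th.fb}. Put $\Gamma=\partial\Lambda$ and $\Omega_1=\Omega\setminus\Lambda$, and let $\nn$ now denote the outer unit normal of $\Lambda$. The function $u_*$ is smooth on $\overline{\Omega_1}$.

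Set $\sigma_j=u_*(x^j)$. Choose small disjoint closed discs $B_j\subset\Omega_1$, centered at $x^j$, on which $\sigma_ju_*>0$ and $\sigma_jD^2u_*$ is negative definite. Let $B=\bigcup B_j$. Choose also a thin collar
$$
\mathcal T=\{x+t\nn(x):\ x\in\Gamma,\ |t|<d\}
$$
such that the closure of $\cN=\Lambda\cup\mathcal T$ misses $B$ and $\partial\Omega$, and $\sigma=\operatorname{sgn}u_*$ is locally constant in $\cN$. On the outer side of $\Gamma$ we have $\sigma\partial_t^2u_*=-1$. So we may also require $\sigma\partial_t^2u_*\le-1/2$ for $0<t<d$.

We now remove the constraint in $B$ and replace it by a given force $\nu\in L^2(B)$, extended by zero:
\begin{equation}\label{3.V}
\mathcal V(p,\nu)=\min\Big\{\tfrac12\langle Lu,u\rangle+\|Pu-p\|^2+(\nu,u):\ u\in V,\ \sigma u\le1\text{ in }\cN\Big\}.
\end{equation}
Again the minimizer $u_{p,\nu}$ is unique, and $\mathcal V$ is $C^1$ with
\begin{equation}\label{3.dV}
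\nabla_p\mathcal V=2(p-Pu_{p,\nu}),\qquad \nabla_\nu\mathcal V=u_{p,\nu}\big|_B .
\end{equation}
Let $G=A^{-1}$. Its kernel is smooth off the diagonal. On $B_j\times B_j$ it has the form
\begin{equation}\label{3.green}
G(x,y)=\frac1{2\pi}\log\frac1{|x-y|}+G_0(x,y),\qquad |G_0|+|\nabla_xG_0|\le C .
\end{equation}

The stability of regular free boundaries goes back to Schaeffer \cite{Sc}. We need analytic dependence, with the force measured in $L^1$.

\begin{prop}\label{Prop.an}
There are real analytic maps $f(p,\nu)\in\mathsf H$ and $z(p,\nu)\in C^1(B)$, defined near $(p_*,0)$ in $\mathsf H\times L^1(B)$, such that
\begin{equation}\label{3.rep}
2(p-Pu_{p,\nu})=f(p,\nu),\qquad u_{p,\nu}=z(p,\nu)-G\nu\ \text{ on }B
\end{equation}
whenever $\nu$ also belongs to $L^2$. The function $U(p,x)=u_{p,0}(x)$ is jointly analytic near $\{p_*\}\times B$, and $U(p_*,\cdot)=u_*$.
\end{prop}

\begin{proof}
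If $\Lambda$ is empty, then $u_{p,\nu}=G(2p-\nu)$ and the statement is clear. Assume that $\Lambda\ne\emptyset$.

\emph{Step 1: potentials with a moving discontinuity.} For $l=0,1$, let $\mathcal C^l$ be the space of functions which are $C^{l,\alpha}$ up to the boundary on each side of $\Gamma$. We use the Schauder estimate for transmission problems (see \cite{LU,LV}): if $Y_0,Y\in\mathcal C^0$, then the $H^1$ solution of $y-\Delta y=Y_0+\dv Y$, with $C^{1,\alpha}$ Dirichlet data in case (D), belongs to $\mathcal C^1$ and depends boundedly on the data.

Fix $\beta\in C_c^\infty(-d,d)$ with $\beta(0)=1$. For small $\phi\in C^{1,\alpha}(\Gamma)$ define a diffeomorphism $\psi$ of $\Omega$ by
$$
\psi(x+t\nn(x))=x+\big(t+\beta(t)\phi(x)\big)\nn(x)\ \text{ in }\mathcal T,\qquad \psi=\mathrm{id}\ \text{ elsewhere}.
$$
Given $F\in C^\alpha(\overline{\Omega_1})$, extend it by $\sigma$ in $\Lambda$, and let $z\in V$ solve
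\begin{equation}\label{3.z}
z-\Delta z=F\circ\psi^{-1}.
\end{equation}
Then $z\in W^{2,s}$ for all finite $s$. We claim that $\hat z=z\circ\psi$ and $\hat q=(\nabla z)\circ\psi$ are analytic functions of $(\phi,F)$ with values in $\mathcal C^1$.

Indeed, $\jmath=\det D\psi$, $D\psi^{-1}$ and $a=\jmath\,D\psi^{-1}D\psi^{-T}$ are analytic in $\phi$ with values in $C^\alpha$. (Here $D\psi^{-1}$ is the inverse matrix.) Pulling back \eqref{3.z} and its first derivatives, we get
$$
\jmath\hat z-\dv(a\nabla\hat z)=\jmath F,\qquad
\jmath\hat q_i-\dv(a\nabla\hat q_i)=\dv(\jmath F\,D\psi^{-1}e_i).
$$
The Schauder estimate and a Neumann series give the claim for $\hat z$. Near $\partial\Omega$ we have $\psi=\mathrm{id}$, so by boundary regularity $\hat q|_{\partial\Omega}\in C^{1,\alpha}$ is a bounded linear function of $(\hat z,F)$. The same argument now gives the claim for $\hat q$.

\emph{Step 2: the equations.} Take a smooth cut-off $\zeta$, equal to $1$ near $B$ and supported away from $\overline\cN$ and $\partial\Omega$. Put $R\nu=\zeta G\nu$. Then $R:L^1(B)\to L^2$ is bounded, and $LR\nu=\nu+R_1\nu$, where $R_1:L^1(B)\to C^\alpha$ is bounded and $R_1\nu=0$ in $\cN$. We look for the minimizer in the form $u=z-R\nu$. To this end we solve, for the unknowns $(F,\phi,f)$, the system
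\begin{equation}\label{3.sys}
\begin{aligned}
F-2\hat z-f\circ\psi-R_1\nu&=0&&\text{in }C^\alpha(\overline{\Omega_1}),\\
\nn\cdot\hat q+\hat z-\sigma&=0&&\text{in }C^{1,\alpha}(\Gamma),\\
f-2\big(p-P(z-R\nu)\big)&=0&&\text{in }\mathsf H.
\end{aligned}
\end{equation}
The elements of $\mathsf H$ are analytic near $\overline{\mathcal T}$, and $(z,e)=(\jmath\hat z,e\circ\psi)$ for $e\in\mathsf H$. Hence the left-hand side is analytic in all its arguments. For $(p,\nu)=(p_*,0)$ the system has the solution $(F,\phi,f)=(2u_*,0,0)$, with $z=u_*$.

\emph{Step 3: the linearization is invertible.} Denote variations at this solution by a dot. Differentiating \eqref{3.z} in the sense of distributions gives
\begin{equation}\label{3.zdot}
\dot z-\Delta\dot z=(\dot F-2\dot\psi\cdot\nabla u_*)\mathbf 1_{\Omega_1}-\sigma\dot\phi\,\delta_\Gamma,\qquad \dot z\in V.
\end{equation}
The variations of $\hat z$ and $\hat q$ are $\dot z+\dot\psi\cdot\nabla u_*$ and $\nabla\dot z+D^2u_*\dot\psi$. They are continuous across $\Gamma$, and we take their traces from inside $\Lambda$, where $\nabla u_*$ and $D^2u_*$ vanish. So the linearization of \eqref{3.sys} is
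$$
(\dot F,\dot\phi,\dot f)\mapsto\big(\dot F-2\dot\psi\cdot\nabla u_*-2\dot z-\dot f,\ \ \partial^{in}_\nn\dot z+\dot z,\ \ \dot f+2P\dot z\big).
$$
By the jump relation for the single layer potential, the contribution of $\dot\phi$ to the second component is $-\frac12\sigma\dot\phi$ plus a compact operator. The first component is $\dot F$ plus a compact operator, and the third is finite-dimensional. Thus the linearization is a compact perturbation of an invertible triangular operator, and it suffices to prove that it is injective.

For an element of the kernel, $\dot z-\Delta\dot z=0$ inside $\Lambda$ with a homogeneous Robin condition, so $\dot z=0$ on $\Lambda$. In $\Omega_1$ we have $L\dot z=\dot f=-2P\dot z$. Hence $\langle A\dot z,\dot z\rangle=0$, and $\dot z=0$. Then $\dot f=0$, and \eqref{3.zdot} gives $\dot\phi=0$ and $\dot F=0$. The analytic implicit function theorem now yields a solution of \eqref{3.sys} which is analytic in $(p,\nu)$.

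\emph{Step 4: identification.} Let $\Lambda'=\psi(\Lambda)$. The $C^1$ function $y=z-\sigma$ satisfies $\Delta y=y$ inside $\Lambda'$. At a boundary point $\psi(x)$ it satisfies $\nn(x)\cdot\nabla y+y=0$, and $-\nn(x)$ points into $\Lambda'$. So $y$ has neither a positive maximum nor a negative minimum on $\Lambda'$. Therefore $z=\sigma$ and $\nabla z=0$ on $\Lambda'$.

On $\Omega_1$, the matrix $(D^2z)\circ\psi=D\hat q\,D\psi^{-1}$ is uniformly close to $D^2u_*$. So $\sigma z$ is concave along the normal segments of $\mathcal T\setminus\Lambda'$, and $\sigma z\le1$ in $\cN$. Thus $u=z-R\nu$ is admissible in \eqref{3.V}, equals $\sigma$ on $\Lambda'$, and solves
$$
Lu+2(Pu-p)+\nu+(\sigma+f)\mathbf 1_{\Lambda'}=0,\qquad \sigma(\sigma+f)>0 .
$$
These are the optimality conditions for \eqref{3.V}. Hence $u=u_{p,\nu}$, which proves \eqref{3.rep}.

Finally, expand $U(p,\cdot)$ and $f(p,0)$ in powers of $p-p_*$. The coefficients satisfy $LU_\gamma=f_\gamma\in\mathsf H$ in a fixed neighborhood of $B$. By interior analytic regularity, $U_\gamma$ extends holomorphically to a fixed complex neighborhood of $B$, with the bound $C(\sup|U_\gamma|+\|f_\gamma\|)$. This gives joint analyticity.
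\end{proof}

\subsection{The isolated contact points}

For $p$ near $p_*$, the function $\sigma_jU(p,\cdot)$ is uniformly concave on $B_j$. It has an interior maximum point $y_j(p)$, which is analytic in $p$. Define the analytic functions
$$
g_j(p)=\sigma_jU(p,y_j(p))-1,\qquad
\cL(p,m)=\mathcal V(p,0)-\Psi(p_*)+\sum_{j=1}^Jm_jg_j(p),\quad m\in\R^J .
$$
Here $\mathcal V(\cdot,0)$ is analytic because its gradient is $f(\cdot,0)$. Note that $\cL(p_*,0)=0$ and $\nabla g_j(p)=\sigma_j(\nabla_pU)(p,y_j(p))$.

We return to the minimizer $u_p$ of \eqref{3.Psi}, and from now on we put
$$
\nu=h_p\mathbf 1_B,\qquad m_j=\int_{B_j}|h_p|\,dx,\qquad \mu=|m|,\qquad \kappa=\frac1{4\pi}\log\frac1\mu\quad(\text{if }\mu>0).
$$
For $p$ near $p_*$, the contact set of $u_p$ lies in $\cN\cup B$. Its part in $B_j$ shrinks to $x^j$ as $p\to p_*$, so $\mu\to0$. By \eqref{3.up}, $u_p$ satisfies the optimality conditions for \eqref{3.V}. Therefore
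\begin{equation}\label{3.id}
u_p=u_{p,\nu},\qquad f_p=f(p,\nu),\qquad \Psi(p)=\mathcal V(p,\nu)-\sum_jm_j .
\end{equation}
The next proposition describes the small contact regions through their masses $m_j$ alone. No information on their shape is needed.

\begin{prop}\label{Prop.mult}
For $p$ near $p_*$ with $\mu>0$,
\begin{align}
\|f_p-\nabla_p\cL(p,m)\|&\le C\mu^2,\label{3.a}\\
|g_j(p)-\kappa m_j|&\le C\mu\qquad\text{whenever }m_j>0,\label{3.b}\\
\big|\Psi(p)-\Psi(p_*)-\cL(p,m)+\tfrac12\kappa\mu^2\big|&\le C\mu^2.\label{3.c}
\end{align}
\end{prop}

\begin{proof}
Fix $j$ with $m_j>0$ and put the origin at $y_j(p)$. Let $\nu_j=\sigma_jh_p\mathbf 1_{B_j}$, so that $0\le\nu_j\le2$. Write $U_j=\sigma_jU(p,\cdot)$ and
$$
N_j(x)=\frac1{2\pi}\int\log\frac1{|x-y|}\,\nu_j(y)\,dy .
$$
By \eqref{3.green}, Proposition \ref{Prop.an} and \eqref{3.id},
\begin{equation}\label{3.dec}
\|\sigma_ju_p-U_j+N_j\|_{C^1(B_j)}\le C\mu .
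\end{equation}
On the support of $\nu_j$ we have $\sigma_ju_p=1$ and $\nabla u_p=0$. Also, symmetrizing in $x$ and $y$,
$$
\int\nabla N_j\,\nu_j\,dx=0,\qquad \int x\cdot\nabla N_j\,\nu_j\,dx=-\frac{m_j^2}{4\pi}.
$$
Hence \eqref{3.dec} gives
$$
\Big|\int x\cdot\nabla U_j\,\nu_j\,dx\Big|+\Big|\int\nabla U_j\,\nu_j\,dx\Big|\le C\mu m_j .
$$
Since $x\cdot\nabla U_j\le-c|x|^2$, the first term controls the second moment of $\nu_j$. Since $\nabla U_j=D^2U_j(0)x+O(|x|^2)$, the second term then controls the first moment:
\begin{equation}\label{3.mom}
\int|x|^2\nu_j\,dx+\Big|\int x\,\nu_j\,dx\Big|\le C\mu m_j .
\end{equation}
By Taylor's formula it follows that
\begin{equation}\label{3.quad}
\Big|\int\varphi\,\nu_j\,dx-m_j\varphi(y_j(p))\Big|\le C\mu m_j\|\varphi\|_{C^2(B_j)} .
\end{equation}

Next we estimate $\int N_j\nu_j$. Jensen's inequality and \eqref{3.mom} give
$$
\int N_j\nu_j\,dx\ge-\frac{m_j^2}{4\pi}\log\Big(\frac1{m_j^2}\iint|x-y|^2\nu_j(x)\nu_j(y)\,dx\,dy\Big)\ge\kappa m_j^2-Cm_j^2 .
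$$
Among densities bounded by $2$ with mass $m_j$, the potential at a given point is largest for a disc centered there. So
$$
N_j\le\frac{m_j}{4\pi}\log\frac{2\pi e}{m_j}\le\kappa m_j+C\mu,
$$
where we used $m_j\log(\mu/m_j)\le\mu$. Therefore
\begin{equation}\label{3.self}
\int N_j\nu_j\,dx=\kappa m_j^2+O(\mu m_j).
\end{equation}
Integrate the function in \eqref{3.dec} against $\nu_j$, and use \eqref{3.quad} and \eqref{3.self}. We get $m_j=m_j(1+g_j)-\kappa m_j^2+O(\mu m_j)$, which is \eqref{3.b}.

By \eqref{3.dV} and \eqref{3.rep}, the function $(p',t)\mapsto\mathcal V(p',t\nu)$ is smooth. The equality of its mixed derivatives gives $D_\nu f(p,0)\nu=\int\nabla_pU(p,x)\,\nu(x)\,dx$. As $f$ is analytic on an open subset of $\mathsf H\times L^1(B)$, we have
$$
f_p=f(p,0)+\int\nabla_pU(p,x)\,\nu(x)\,dx+O(\mu^2).
$$
Together with \eqref{3.quad}, this is \eqref{3.a}. Finally,
\begin{align*}
\mathcal V(p,\nu)-\mathcal V(p,0)&=\int_0^1(\nu,u_{p,t\nu})\,dt=(\nu,U(p,\cdot))-\tfrac12(\nu,G\nu)+O(\mu^2)\\
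&=\sum_jm_j(1+g_j)-\tfrac12\kappa\mu^2+O(\mu^2),
\end{align*}
and \eqref{3.c} follows from \eqref{3.id}.
\end{proof}

\subsection{A gradient inequality with a large parameter}

The errors in Proposition \ref{Prop.mult} are too large to be absorbed by the classical {\L}ojasiewicz inequality. We therefore treat $\kappa$ as an independent variable, and only afterwards use the fact that $\mu$ is exponentially small in $\kappa$. The argument is in the spirit of the study of asymptotic critical values in \cite{KMP}.

We call a set or a map \emph{definable} if it is globally subanalytic, and we use the following facts, see \cite{DM}.
\begin{itemize}
\item Analytic functions restricted to compact balls are definable, and definability is preserved by first-order formulas.
\item A definable family of nonempty sets has a definable selection.
\item Definable sets and maps admit $C^1$ cell decompositions. Bounded definable functions of one variable have one-sided limits everywhere, including at infinity.
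\item A definable function of $\kappa$ either vanishes for large $\kappa$, or is asymptotic to $c\kappa^b$ with $c\ne0$ and $b\in\mathbb Q$.
\end{itemize}

\begin{lemma}\label{Lem.om}
Let $\cL(p,m)$ be real analytic near a compact ball $\mathcal B\subset\R^k\times\R^J$, and let $C_0>0$. Put
$$
M(p,m,\kappa)=\cL(p,m)-\tfrac12\kappa|m|^2 .
$$
There are $\theta,b,\kappa_0>0$ with the following property. If $\kappa\ge\kappa_0$, $(p,m)\in\mathcal B$,
$$
|\nabla_mM|\le C_0|m|\qquad\text{and}\qquad |m|^2+|M|\le\kappa^{-b},
$$
then
\begin{equation}\label{3.om}
|\nabla_p\cL|\ge\kappa^{1+\theta}\big(|m|^2+|M|\big).
\end{equation}
\end{lemma}

\begin{proof}
For $s>0$ and $\kappa\ge1$, let $Y(s,\kappa)$ be the set of $(p,m)\in\mathcal B$ with $|\nabla_mM|\le C_0|m|$ and $|m|^2+|M|=s$. The functions
$$
\Theta(s,\kappa)=\min\Big\{\kappa^2,\ \inf_{Y(s,\kappa)}\frac{|\nabla_p\cL|}s\Big\},\qquad \Theta_0(\kappa)=\lim_{s\to0}\Theta(s,\kappa)
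$$
are definable (with $\inf\emptyset=+\infty$). It suffices to find $\theta>0$ such that $\Theta_0(\kappa)>\kappa^{1+\theta}$ for large $\kappa$. Indeed, the largest $s_0(\kappa)\le1$ such that $\Theta(\cdot,\kappa)>\kappa^{1+\theta}$ on $(0,s_0(\kappa))$ is then a positive definable function. So it exceeds some $\kappa^{-b}$ for large $\kappa$.

Suppose that there is no such $\theta$. By the last fact above, there is $K$ such that $\Theta_0(\kappa)<K\kappa<\kappa^2$ for large $\kappa$. Selection and cell decomposition give a continuous function $s_1>0$ and a definable $C^1$ map
$$
(s,\kappa)\mapsto(p,m)\in Y(s,\kappa),\qquad \kappa>\kappa_1,\quad 0<s<s_1(\kappa),
$$
such that $|\nabla_p\cL|\le K\kappa s$ and every partial derivative of every coordinate has constant sign. Along a segment parallel to one of the axes, the lengths of the curves $p$ and $m$ are therefore bounded by the $\ell^1$-distances $|\cdot|_1$ between their endpoints. Along this map,
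\begin{equation}\label{3.dM}
\big|dM+\tfrac12|m|^2d\kappa\big|\le K\kappa s\,|dp|+C_0|m|\,|dm| .
\end{equation}

First fix $\kappa$. As $s\to0$, both $m$ and $M$ tend to $0$, and $p$ tends to a limit $p_0(\kappa)$. The coordinates of $m$ are monotone, so $|m|$ is nondecreasing in $s$. Integrating \eqref{3.dM} over $(0,s)$, we get $|M|\le o(s)+C_0\sqrt J\,|m|^2$. Since $|m|^2+|M|=s$,
\begin{equation}\label{3.lim}
\liminf_{s\to0}\frac{|m(s,\kappa)|^2}s\ge c_1:=\frac1{1+C_0\sqrt J}.
\end{equation}

Now fix a small $s$ and integrate \eqref{3.dM} over $[\kappa,2\kappa]$. Since $|M|\le s$ and $|m|\le\sqrt s$,
$$
\frac12\int_\kappa^{2\kappa}|m(s,\kappa')|^2d\kappa'\le2s+2C_0\sqrt J\,s+2K\kappa s\,|p(s,2\kappa)-p(s,\kappa)|_1 .
$$
Divide by $s$ and let $s\to0$. By \eqref{3.lim} and Fatou's lemma,
$$
\tfrac12c_1\kappa\le2+2C_0\sqrt J+2K\kappa\,|p_0(2\kappa)-p_0(\kappa)|_1 .
$$
The map $p_0$ is bounded and definable, so it has a limit as $\kappa\to\infty$. Thus the right-hand side is $o(\kappa)$, a contradiction.
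\end{proof}

\begin{proof}[Proof of \eqref{3.goal} when $u_*$ is not flat]
Let $p$ be close to $p_*$ and write $e=\Psi(p)-\Psi(p_*)$. Recall the classical {\L}ojasiewicz inequality \cite{Lo}: near a zero of an analytic function $F$ we have $|\nabla F|\ge c|F|^{1-\vartheta}$, for some $c>0$ and $\vartheta\in(0,1)$.

If $\mu=0$, then $e=\cL(p,0)$ and $f_p=\nabla_p\cL(p,0)$ by \eqref{3.id}. So $\|f_p\|\ge c|e|^{1-\vartheta}$, which is stronger than \eqref{3.goal}.

Let $\mu>0$. We discard the variables $m_j$ which vanish, and regard $\cL$ as a function of $p$ and the remaining ones. There are finitely many such restrictions, so the constants below can be chosen uniformly. Put $M=\cL-\frac12\kappa\mu^2$ and $s=\mu^2+|M|$. By Proposition \ref{Prop.mult},
$$
\|f_p\|\ge|\nabla_p\cL|-C\mu^2,\qquad |\nabla_mM|\le C_0\mu,\qquad |e|\le Cs .
$$

Suppose first that $|M|\ge\mu^{1/2}$. As $\mu$ is small, $|\cL|\ge|M|/2$ and $|e|\le C|\cL|$. Moreover, $|\nabla_m\cL|+C\mu^2\le C\kappa\mu=o(|\cL|)$. The classical inequality for $\cL$ at $(p_*,0)$ therefore gives $\|f_p\|\ge c|\cL|^{1-\vartheta}\ge c'|e|^{1-\vartheta}$.

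Suppose now that $|M|<\mu^{1/2}$. Then $s\le2e^{-2\pi\kappa}\le\kappa^{-b}$, and Lemma \ref{Lem.om} gives
$$
\|f_p\|\ge(\kappa^{1+\theta}-C)s\ge\tfrac12\kappa^{1+\theta}s .
$$
Since $\mu^2\le s<1$, we have $|\log s|\le8\pi\kappa$. Hence $\|f_p\|\ge c\,\varpi_\theta(s)\ge c'\varpi_\theta(e)$.
\end{proof}

\subsection{The case of a flat equilibrium}

Let $u_*$ be flat, so that we are in case (T). Since $\Psi(p)=\E(u_p)+\frac14\|f_p\|^2$, inequality \eqref{3.goal} follows from the next lemma.

\begin{lemma}\label{Lem.flat}
For $p$ near $p_*$ we have $|\E(u_p)-\E(u_*)|\le C\|f_p\|^{3/2}$.
\end{lemma}

\begin{proof}
If $u_*\equiv\pm1$, then $u_*$ itself satisfies the optimality condition \eqref{3.up} for $p$ near $p_*$, and $u_p=u_*$. Otherwise, order the layers of Definition \ref{Def.flat} cyclically, and let $\gamma_i=a_{i+1}-a_i-\pi\ge0$ be the widths of the gaps between them.

\emph{Case I: all $\gamma_i$ vanish.} Then $Lu_*=0$ and $\E(u_*)=0$. Testing \eqref{3.up} with $u_*$ gives $(h_p,u_*)=(f_p,u_*)$. Since $u_p$ is uniformly close to $u_*$, we have $h_pu_*\ge|h_p|/2$. Thus $\|h_p\|_{L^1}\le C\|f_p\|$. Using the eigenfunction expansion, the embedding $L^{4/3}\subset H^{-1}$ and $|h_p|\le2$, we obtain
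$$
2|\E(u_p)|=|(Lu_p,u_p)|\le C\|Lu_p\|_{H^{-1}}^2\le C\|f_p-h_p\|^2_{L^{4/3}}\le C\|f_p\|^{3/2}.
$$

\emph{Case II: some $\gamma_i$ is positive.} Let $\mathcal S$ be the compact set of functions obtained from $u_*$ by translating its layers in the $x_2$ direction, keeping all gaps nonnegative. They are equilibria with the same energy as $u_*$. We claim that
\begin{equation}\label{3.eb}
\dist_{L^2}(u_p,\mathcal S)\le C\|f_p\| .
\end{equation}
Since $\E+\frac12\|\cdot\|^2$ is convex, \eqref{3.eb} implies $|\E(u_p)-\E(u_*)|\le C\|f_p\|^2$.

Suppose that \eqref{3.eb} fails along $p_n\to p_*$, and write $u_n,h_n,f_n$ for the corresponding functions. Let $\bar u_n\in\mathcal S$ be nearest to $u_n$, with multiplier $\bar h_n$ and gaps $\gamma^n_i\to\gamma_i$. Put $\delta_n=\|u_n-\bar u_n\|$ and $w_n=(u_n-\bar u_n)/\delta_n$. Then $\|f_n\|=o(\delta_n)$ and
\begin{equation}\label{3.wn}
Lw_n+\delta_n^{-1}(h_n-\bar h_n)=\delta_n^{-1}f_n .
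\end{equation}
We have $h_nw_n\ge0$ and $-\bar h_nw_n=|w_n|\mathbf 1_{\{|\bar u_n|=1\}}$. Testing \eqref{3.wn} with $w_n$ therefore gives
$$
\|\nabla w_n\|^2+\delta_n^{-1}\int_{\{|\bar u_n|=1\}}|w_n|\,dx\le1+o(1).
$$
Along a subsequence, $w_n\to w$ weakly in $H^1$ and strongly in $L^2$. The limit vanishes on the gaps of positive width, and $Lw=0$ inside each layer of $u_*$. On each edge of a layer the trace of $u_*w$ is nonpositive, because $\bar u_nw_n\le0$ on the corresponding edge for $\bar u_n$.

The mean $\bar w$ of $w$ in $x_1$ solves $\bar w''+\bar w=0$ in each layer, so $\bar w(a_i+\pi)=-\bar w(a_i)$. Starting from a gap of positive width, we find that $\bar w=0$ on all edges. By the sign condition, $w=0$ on all edges. The first Dirichlet eigenvalue of a layer is $1$, so $w=-c_i\,\partial_2u_*$ on the $i$th layer, for some constants $c_i$.

Consider a gap with $\gamma_i=0$, say with $u_*=1$ on it. Near this gap, $h_n\ge0$, $\bar h_n$ is the indicator function of a strip of width $\gamma^n_i$, and $-Lw$ is $c_{i+1}-c_i$ times the length measure on the line $x_2=a_{i+1}$. Test \eqref{3.wn} with a nonnegative cut-off function of $x_2$ which equals $1$ near this line. We get
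$$
\gamma^n_i+\delta_n(c_{i+1}-c_i)\ge-o(\delta_n).
$$
Hence we can translate the $i$th layer of $\bar u_n$ by $\delta_nc_i+o(\delta_n)$ and keep all gaps nonnegative. The corrections are made successively, starting from a gap of positive width. The resulting element of $\mathcal S$ equals $\bar u_n+\delta_nw+o(\delta_n)$ in $L^2$, so its distance from $u_n$ is $o(\delta_n)$. This contradicts the choice of $\bar u_n$.
\end{proof}

We have proved \eqref{3.goal} at every equilibrium. By Lemma \ref{Lem.red}, Theorem \ref{Th.main} follows. Combining it with Theorem \ref{Th.conv}, we obtain our main result.

\begin{coro}\label{Cor.main}
In cases {\rm(D)} and {\rm(T)}, for every $\lambda>0$ and every $u_0\in\Phi$, the solution of \eqref{eq} converges in $C^1(\overline\Omega)$ to a single equilibrium, and \eqref{2.rate} holds. The global attractor consists of the equilibria and the heteroclinic orbits between them.
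\end{coro}

\subsection{Some generalizations}

A solution in a rectangle with homogeneous Neumann or Dirichlet conditions extends, by even or odd reflection, to a periodic solution. So Corollary \ref{Cor.main} holds for these problems too. Since \eqref{2.G} concerns only the energy, it also applies to other gradient flows of $\E$.

\begin{theorem}\label{Th.CH}
In case {\rm(D)}, every solution of the double obstacle Cahn--Hilliard problem
$$
\Dt u=\Delta\xi,\qquad \xi\in-\Delta u+\partial I(u)-\lambda u,\qquad u\big|_{\partial\Omega}=\xi\big|_{\partial\Omega}=0,
$$
understood as the gradient flow of $\E$ in $H^{-1}$, converges in $L^2$ to a single equilibrium.
\end{theorem}

\begin{proof}
Here $\frac d{dt}\E(u)=-\|\nabla\xi\|^2$ and $\|\Dt u\|_{H^{-1}}=\|\nabla\xi\|\ge c\|\xi\|$. The solution is bounded in $H^1_0$ for $t\ge1$. So there are $t_n\to\infty$ such that $\xi(t_n)\to0$ and $u(t_n)\to u_+$ in $L^2$. By the convexity of $\E+\frac12\|\cdot\|^2$, $u_+$ is an equilibrium and $\E(u(t_n))\to\E(u_+)$. Near $u_+$, inequality \eqref{2.len} is replaced by $-\frac d{dt}\varphi(e)\ge c\|\Dt u\|_{H^{-1}}$. Since $\|u-u_+\|^2\le C\|u-u_+\|_{H^{-1}}$, we conclude as in Theorem \ref{Th.conv}.
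\end{proof}

\begin{remark}
Convexity of $\Omega$ was used only in Step 1 of Lemma \ref{Lem.mod}. Thus, in any smooth bounded planar domain, \eqref{2.G} holds at each equilibrium whose contact set has the form described in Theorem \ref{Th.fb}. Our argument does not give unconditional convergence in nonconvex domains, or for wells of unequal depth (such as those produced by a mass constraint), because cusps are then not excluded. Nor does it cover higher dimensions or coupled vector-valued constraints.
\end{remark}

\section{The dimension of the attractor: the Dirichlet case}\label{s4}

For smooth gradient systems with hyperbolic equilibria, the Hausdorff dimension of the attractor is the largest Morse index \cite{BV}. We now prove the corresponding formula for \eqref{eq}, without any hyperbolicity assumption.

\begin{theorem}\label{Th.dim}
In case {\rm(D)}, let $k=\#\{j:\lambda_j\le\lambda\}$. Then $\A$ is a countable union of Lipschitz images of subsets of $\R^k$, and it contains a $k$-dimensional ball. In particular, $\dim_H\A=k$. These statements hold both in $L^2$ and in $L^\infty$.
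\end{theorem}

Again we take $\lambda=1$. In general, solution maps of obstacle problems have only directional derivatives, which need not be linear (see \cite{Ch}). Theorem \ref{Th.fb} gives much more at an equilibrium $u_*$. Let $\Lambda$ and $\Omega_1=\Omega\setminus\Lambda$ correspond to $u_*$. Let $T$ be the time-one map of $\Dt w+Lw=0$ in $\Omega_1$ with Dirichlet conditions, extended by zero on $L^2(\Lambda)$.

\begin{lemma}\label{Lem.lin}
For every $\eb>0$ there is a neighborhood $\mathcal O$ of $u_*$ in $\A$ such that
\begin{equation}\label{4.lin}
\|S(1)a-S(1)b-T(a-b)\|\le\eb\|a-b\|,\qquad a,b\in\mathcal O .
\end{equation}
\end{lemma}

\begin{proof}
Let $a_n\ne b_n$ tend to $u_*$ in $\A$, and hence uniformly. Set
$$
w_n(t)=\frac{S(t)a_n-S(t)b_n}{\|a_n-b_n\|}.
$$
By \eqref{1.lip}, along a subsequence $w_n(0)\rightharpoonup w_0$ in $L^2$ and $w_n\rightharpoonup w$ in $L^2(0,1;H^1_0)$. Since $T$ is compact, it suffices to show that $w_n(1)\to Tw_0$ in $L^2$. Also by \eqref{1.lip}, $w_n(1)$ is bounded in $L^\infty$, and both solutions tend to $u_*$ uniformly on $[0,1]\times\overline\Omega$.

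Let $(t_0,x_0)$ range over a compact subset of $(0,1]\times\operatorname{int}\Lambda$, and let $y=1-\sigma S(t)a_n\ge0$. Near $x_0$, the function $y$ is uniformly small, and $\Dt y-\Delta y\le-1/2$ where $y>0$. The function
$$
\bar y=\tfrac14(t_0-t)+\tfrac1{16}|x-x_0|^2
$$
solves $\Dt\bar y-\Delta\bar y=-1/2$. For large $n$ it dominates $y$ on the parabolic boundary of $(0,t_0]\times\{|x-x_0|<\rho\}$, where $\rho$ is small and fixed. The maximum principle on $\{y>\bar y\}$ gives $y(t_0,x_0)=0$. The same holds for $b_n$, so $w_n$ vanishes on the compact set for large $n$. As $\partial\Lambda$ is smooth, $w\in L^2(0,1;H^1_0(\Omega_1))$.

On any compact subset of $\Omega_1'=\Omega_1\setminus\{x^1,\dots,x^J\}$, the constraint is inactive for large $n$, and $\Dt w_n+Lw_n=0$ there. Points have zero capacity in the plane, so $C^\infty_c(\Omega_1')$ is dense in $H^1_0(\Omega_1)$. Hence $w$ is the weak solution of the linear Dirichlet problem in $\Omega_1$ with initial value $w_0$. By interior parabolic regularity, $w_n(1)\to Tw_0$ pointwise in $\Omega_1'$. The same is true inside $\Lambda$, and dominated convergence ends the proof.
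\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.dim}]
We use the standard cone argument. Fix an equilibrium $u_*$. The operator $T$ is compact, self-adjoint and nonnegative. Let $\Pi$ be its spectral projector for $[1,\infty)$, and put $\varrho=\|T(1-\Pi)\|<1$. By the domain monotonicity of Dirichlet eigenvalues, $\operatorname{rank}\Pi\le k$. Choose $\eb$ with $\varrho+4\eb<1$, and an open $\mathcal O$ as in Lemma \ref{Lem.lin}. Let $\mathcal W$ be the set of values $u(0)$ of complete trajectories such that $u(-n)\in\mathcal O$ for all integers $n\ge0$.

For the difference $w$ of two such trajectories, set $X_n=\|\Pi w(-n)\|$ and $Y_n=\|(1-\Pi)w(-n)\|$. By \eqref{4.lin},
$$
X_{n-1}\ge X_n-\eb(X_n+Y_n),\qquad Y_{n-1}\le\varrho Y_n+\eb(X_n+Y_n).
$$
Thus $Y_n\le X_n$ implies $Y_{n-1}\le X_{n-1}$. If $Y_0>X_0$, then $Y_n>X_n$ for all $n$, and $Y_0\le(\varrho+2\eb)^nY_n\to0$, which is absurd. So $Y_0\le X_0$. This means that $\mathcal W$ is a Lipschitz graph over a subset of the range of $\Pi$.

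The set of equilibria is compact, so it is covered by finitely many such neighborhoods $\mathcal O_i$, with corresponding sets $\mathcal W_i$. By Theorems \ref{Th.conv} and \ref{Th.main}, every complete trajectory converges as $t\to-\infty$. It therefore lies in a single $\mathcal O_i$ for all sufficiently negative times. Hence
$$
\A=\bigcup_i\bigcup_{n\ge1}S(n)\mathcal W_i .
$$
By \eqref{1.lip}, each $S(n)$ with $n\ge1$ is Lipschitz from $L^2$ to $L^\infty$. This proves the first assertion.

Finally, $\dim\mathsf H=k$. If $p\in\mathsf H$ is small, then $|e^{-tL}p|<1$ for all $t\le0$. So $e^{-tL}p$ solves \eqref{eq} for $t\le0$, and $p\in\A$. Thus $\A$ contains a ball of $\mathsf H$.
\end{proof}

\end{document}
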